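\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}_n}
\newcommand{\cI}{\mathcal{I}_n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}_n}
\newcommand{\hM}{\widehat M_\alpha}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\eps}{\varepsilon}

\title{Minimax optimal quantile-adaptive variable screening\\
for high-dimensional heterogeneous data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how weak a marginal quantile effect can be while sure screening
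remains possible, in the model-free framework of He, Wang and Hong (2013).
For $n$ observations and $p$ covariates whose marginal quantile functions have
smoothness $d>0$, the smallest detectable squared signal is of order
$(\log p)/n+(\sqrt{\log p}/n)^{4d/(4d+1)}$. It is attained by a multiscale sign
procedure that does not know $d$, and no rule that controls false selections does
better. When $n^{1/(2d+1)}\ll\log p\ll n$, the boundary at quantile level $\alpha$
is asymptotically $2\alpha(1-\alpha)\log p/(nf_-^2)$, where $f_-$ is the lower
bound on the conditional density, and the procedure also attains the exact minimax
exponent of the probability of missing an active variable. The number of variables
retained is bounded in finite samples. The same rates are obtained for a randomly
right censored response.

\medskip\noindent
\emph{Key words and phrases.} Error exponent, feature screening, minimax lower
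bound, quantile regression, randomly censored data, sure independence screening.
\end{abstract}

\section{Introduction}

We study variable screening when the number $p$ of covariates may be exponentially
large in the sample size $n$. A screening rule examines one covariate at a time and
passes a short list to a more refined second stage. A variable lost in the first
stage cannot be recovered, so one wants to know how weak a signal the rule can
retain and how small its probability of failure is. In this paper we find the best
possible answers when the signal is an effect on a conditional quantile.

Fan and Lv (2008) introduced the sure screening property, and Fan, Feng and Song
(2011) established it for marginal spline regression. He, Wang and Hong (2013)
developed a quantile-adaptive framework, which needs no moments and lets the active
set change with the quantile level. Suppose that the marginal quantile functions
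have smoothness $d>1/2$ and that each active variable has squared marginal signal
of order at least $n^{-\tau}$. Their main result, Theorem~3.3, bounds the failure
probability of a rule with $N\gg n^{\tau/d}$ spline functions by
$\exp\{-c\min(n^{1-4\tau},N^{-3}n^{1-2\tau})\}$, up to polynomial factors, and
requires $\tau<1/4$.

The strongest later result that we know of in this setting is due to Han (2019,
Section~3.3), who ranked the covariates by the decrease in quantile loss. In the
present notation his bound is $\exp(-cN^{-2}n^{1-\tau})$, with $N$ of order at
least $n^{\tau/(2d)}$. Shao and Zhang (2014) and Wu and Yin (2015) avoided
smoothing by working with quantile signs. Their guarantees require a quadratic
utility of size at least $n^{-\kappa}$ with $\kappa<1/2$, a restriction that also
appears in recent work on censored data (Chen, Peng and Zhou, 2026). All these
analyses proceed by estimating a population utility to within an error smaller than
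the signal.

Screening only requires a test, and we analyze it as one. We propose a multiscale
statistic built from binned quantile signs and show that its failure exponent is of
order $\min(n^{1-\tau},n^{2-2\tau-\tau/(2d)})$, for every $d>0$ and without
knowledge of $d$. A matching lower bound holds for all rules.
Table~\ref{tab} gives the comparison. For $0<\tau<2d/(2d+1)$, which includes every
vanishing signal allowed by condition (C2) of He, Wang and Hong (2013), the upper
and lower bounds agree in the leading constant as well.

\begin{table}[ht]
\centering
\caption{With squared signal $n^{-\tau}$, the failure probability is
$\exp(-cn^{a})$ up to polynomial factors, and $\log p=o(n^a)$ can be handled.}
\label{tab}
\smallskip
\begin{tabular}{llc}
\hline
 & Exponent $a$ & Range when $d=2$\\
\hline
He, Wang and Hong (2013) & at most $\min(1-4\tau,\ 1-2\tau-3\tau/d)$ & $\tau<1/4$\\
Han (2019) & at most $1-\tau-\tau/d$ & $\tau<2/3$\\
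This paper (optimal) & $\min\{1-\tau,\ 2-2\tau-\tau/(2d)\}$ & $\tau<8/9$\\
\hline
\end{tabular}
\end{table}

The closest optimality results concern additive signals in Gaussian white noise,
where a boundary of the same order is known. Kotekal and Gao (2023) give the
detection rate. Ingster and Stepanova (2014) and Butucea and Stepanova (2017) give
sharp selection boundaries for Sobolev classes when $\log p=o(n^{1/(2d+1)})$, the
regime opposite to the one in which we obtain a sharp constant. Horowitz and
Spokoiny (2002) constructed an adaptive rate-optimal test for median regression at
a fixed level, and Zhu (2026) proved a lower bound for screening lists in
continuous-time regression. These results do not cover quantile screening. The
conditional density may be an arbitrarily rough function of the covariate, so the
regression function of the signs need not be smooth. The marginal quantile is
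unknown, and exponentially small probabilities are needed for a non-Gaussian
statistic with random design. We handle the first two difficulties together, by a
convexity inequality that shows that minimizing over the unknown quantile loses
none of the guaranteed signal.

Section~2 defines the procedure. Section~3 gives the sure screening property, the
bounds on false discovery and the lower bounds. Section~4 treats censored
responses, and Section~5 discusses what remains open. All proofs are in Section~6.

\section{Multiscale quantile-adaptive feature screening}

\subsection{The framework}

Let $(\vX_i,Y_i)$, $1\le i\le n$, $n\ge2$, be independent copies of $(\vX,Y)$,
where $\vX=(X_1,\ldots,X_p)^T\in[0,1]^p$. Fix $\alpha\in(0,1)$, write $Q_\alpha$
for the lower $\alpha$th quantile, and put
\[
\sigma^2=\alpha(1-\alpha),\qquad Q=Q_\alpha(Y),\qquad
q_j(x)=Q_\alpha(Y\mid X_j=x).
\]
Following He, Wang and Hong (2013), the active set $M_\alpha$ consists of the $j$
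for which $Q_\alpha(Y\mid\vX)$ depends on $X_j$, and $S_\alpha=|M_\alpha|$. The
variables with no marginal effect at level $\alpha$ form the set
\[
M^0_\alpha=\{j:\ P(Y\le Q\mid X_j)=\alpha\ \text{almost surely}\}.
\]
Such a variable may still affect the scale or the other quantiles of $Y$. We want
to keep all of $M_\alpha$ and little of $M_\alpha^0$.

\subsection{Ranking by a profiled sign utility}

Let $\mathcal N$ be the set of powers of two in $[1,n^2]$, and let
$J=|\mathcal N|\le1+2\log_2n$. For $N\in\mathcal N$, divide $[0,1]$ into bins
$B_1,\ldots,B_N$ of equal length. For a given $j$, write $i\in k$ if
$X_{ij}\in B_k$, let $n_k$ be the number of such $i$, and let $K_{jN}$ be the
number of bins with $n_k\ge2$. For a trial value $t$ of $Q$, put
$\psi_i(t)=\alpha-\one(Y_i\le t)$ and
$\widehat\pi_k(t)=n_k^{-1}\sum_{i\in k}\one(Y_i\le t)$. Define
\begin{equation}\label{UD}
U_{jN}(t)=\sum_{k:\,n_k\ge2}\frac1{n_k}\sum_{i,i'\in k,\ i\ne i'}
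\psi_i(t)\psi_{i'}(t),\qquad
D_{jN}(t)=\sum_{k:\,n_k\ge1}n_k\,\kl(\widehat\pi_k(t),\alpha),
\end{equation}
where the inner sum is over ordered pairs and
$\kl(\pi,\alpha)=\pi\log\frac\pi\alpha+(1-\pi)\log\frac{1-\pi}{1-\alpha}$. The
pair statistic $U$ yields the optimal rate, even when most bins are empty. The
deviance $D$ yields the optimal constant.

To put the two on one scale, let $H(u,K)=u^2/(8K+2u)$ for $u>0$ and $H(u,K)=0$
otherwise. The utility of $X_j$ is
\[
\widehat\omega_j=\min_{t\in\mathbb R}\omega_j(t),\qquad
\omega_j(t)=\max_{N\in\mathcal N}\max\Bigl\{H\bigl(U_{jN}(t),K_{jN}\bigr),\
\bigl(\sqrt{D_{jN}(t)}-\sqrt{2N}\bigr)_+^2\Bigr\},
\]
and we select $\hM=\{j:\widehat\omega_j\ge\nu_n\}$. If $\delta\in(0,p]$ null
variables can be tolerated on average, the threshold to use is
\begin{equation}\label{thr}
\nu_n=\log(2Jp/\delta).
\end{equation}
It involves no unknown quantity. As $t$ passes a response, only one bin changes
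for each $N$. Hence $\widehat\omega_j$ can be computed in $O(n\log n)$ operations,
and no regression is fitted.

The ingredients have a history. Diagonal-free chi-square statistics appear in
Zelterman (1987), pair statistics of quantile signs in Zheng (1998), and sums of
within-bin $U$-statistics in Neykov, Balakrishnan and Wasserman (2021). Binned
tests for smooth alternatives go back to Ingster (1987), and Tang et al.\ (2022)
screen with a quantile-based association measure. Chernozhukov, Hansen and Jansson
(2009) base exact inference on the Bernoulli law of the signs at the true quantile.

\section{Theoretical properties}

\subsection{Preliminaries}

The following conditions are needed only for $j\in M_\alpha$.

\begin{itemize}
\item[(C1)] $q_j$ lies in the class $\mathbb F$ of functions $g$ on $[0,1]$ with
$|g^{(l)}(x)-g^{(l)}(x')|\le c_0|x-x'|^{\gamma}$. Here $l\ge0$ is an integer,
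$\gamma\in(0,1]$, $c_0>0$ and $d=l+\gamma$.
\item[(C2)] $\E\{q_j(X_j)-Q\}^2\ge\rho^2$, where $\rho=\rho_n\in(0,1]$.
\item[(C3)] For some $\xi>0$ and every $x$, the function
$F_j(y\mid x)=P(Y\le y\mid X_j=x)$ is absolutely continuous on
$[q_j(x)-\xi,q_j(x)+\xi]$, with density between $f_->0$ and $f_+<\infty$.
\item[(C4)] $X_j$ has a density on $[0,1]$ with values in $[\kappa_-,\kappa_+]$,
where $0<\kappa_-\le1\le\kappa_+<\infty$.
\end{itemize}

These are conditions (C1)--(C4) of He, Wang and Hong (2013), without their
restrictions $d>1/2$ and $\rho^2\asymp n^{-\tau}$, $\tau<2d/(2d+1)$. Their
condition on the number of basis functions has no counterpart. The letters $c$ and
$C$ denote positive constants that depend only on
$\alpha,d,c_0,\xi,f_\pm,\kappa_\pm$; without a subscript they may change from line
to line. The results are expressed through
\[
\cE=\min\bigl(n\rho^2,\ n^2\rho^{4+1/d}\bigr),\qquad
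\cI=\frac{nf_-^2\rho^2}{2\alpha(1-\alpha)}.
\]
The first lemma calibrates the utility. It uses none of the conditions.

\begin{lemma}\label{null}
If $j\in M_\alpha^0$ and $\nu>0$, then
$P(\widehat\omega_j\ge\nu)\le P(\omega_j(Q)\ge\nu)\le2Je^{-\nu}$.
\end{lemma}

\subsection{Sure screening property}

\begin{theorem}[Sure screening property]\label{main}
Assume \textup{(C1)--(C4)}.
\begin{itemize}
\item[(1)] There are constants $c_1$ and $C_1$ such that, for all $n$, $p$ and
$\rho$ and every threshold $\nu_n\le c_1\cE$,
\[
P(M_\alpha\subset\hM)\ge1-C_1nS_\alpha\exp(-c_1\cE).
\]
\item[(2)] Suppose that $\rho\to0$, $n\rho^{2+1/d}\to\infty$ and
$\limsup\nu_n/\cI\le b^2$ for some $b\in[0,1)$. Then, uniformly over the
distributions that satisfy the conditions,
\[
P(M_\alpha\subset\hM)\ge1-S_\alpha\exp\bigl[-\{(1-b)^2+o(1)\}\cI\bigr].
\]
\end{itemize}
\end{theorem}

\begin{remark}
Let $\rho^2\asymp n^{-\tau}$ and use \eqref{thr} with a fixed $\delta$. Part (1)
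gives sure screening for every $\tau<4d/(4d+1)$, provided that
$\log p=o(\cE)$. This range goes beyond $\tau=2d/(2d+1)$, so a variable can be
retained when its signal is smaller than the usual nonparametric error in
estimating $q_j$.
\end{remark}

\subsection{Controlling false discovery}

Let $\Lambda\ge1$ be a number such that
\[
\Var\Bigl\{\sum_{j=1}^ph_j(X_j)\Bigr\}\le\Lambda\sum_{j=1}^p\Var\{h_j(X_j)\}
\]
for all bounded measurable $h_j$. For pairwise independent covariates one can take
$\Lambda=1$. For a Gaussian copula one can take the largest eigenvalue of its
correlation matrix (Guo and Zhang, 2022).

\begin{theorem}\label{size}
With the threshold \eqref{thr}, $\E|\hM\cap M_\alpha^0|\le\delta$ for every
distribution of $(\vX,Y)$. If $P(Y\le Q)=\alpha$ and $\delta<n$, then also
\[
\E|\hM|\le\frac{(\Lambda+1)\,n}{\log(n/\delta)}.
\]
\end{theorem}

For $\delta=1$ and bounded $\Lambda$ this is of order $n/\log n$, the list length
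commonly used in practice. The two theorems also justify simply keeping the $k_n$
highest utilities. Suppose that $P(Y\le Q)=\alpha$ and $\log(2Jp)\le c_1\cE/2$.
The threshold $c_1\cE$ corresponds to some $\delta\le e^{-c_1\cE/2}$, and so gives
$\E|\hM|\le4\Lambda n/(c_1\cE)$. This is $O(\Lambda n^\tau)$ when
$\rho^2\asymp n^{-\tau}$ and $\tau\le2d/(2d+1)$. By Markov's inequality, under
(C1)--(C4) the top $k_n$ variables contain $M_\alpha$ with probability at least
\[
1-C_1nS_\alpha e^{-c_1\cE}-\frac{4\Lambda n}{c_1k_n\cE}.
\]

\subsection{Minimax optimality}

Let $\mathcal P$ be the class of distributions satisfying (C1)--(C4) with
$S_\alpha\le n$. For $0<\delta\le p/2$, define
\[
\cR=\inf_{\widetilde M}\ \sup_{P\in\mathcal P}P(M_\alpha\not\subset\widetilde M),
\qquad L_n=\log(p/\delta).
\]
The infimum is over all rules, possibly randomized, such that
$\E|\widetilde M\cap M_\alpha^0|\le\delta$ throughout $\mathcal P$. These rules
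need not be marginal and may use the constants in the conditions. They include
every rule that returns at most $\delta$ variables. We assume
\begin{equation}\label{nondeg}
f_-<f_+,\qquad f_-\xi<\min(\alpha,1-\alpha).
\end{equation}
Only boundary cases are excluded, because (C3) implies the weak inequalities.

\begin{theorem}\label{minimax}
Assume \eqref{nondeg}.
\begin{itemize}
\item[(1)] There are positive constants $c_2$, $C_2$ and $\rho_1$ such that, for
$\rho\le\rho_1$,
\[
\cR\ge\max\Bigl\{\tfrac14e^{-C_2\cE},\ 1-e^{(C_2\cE-L_n)/2}\Bigr\},
\]
while $\cR\le e^{-c_2\cE}$ whenever $L_n+\log n\le c_2\cE$.
\item[(2)] Suppose that $\rho\to0$, $n\rho^{2+1/d}\to\infty$ and
$L_n/\cI\to b^2$, where $b\ge0$. If $b>1$, then $\cR\to1$. If $b<1$, then
\[
\cR=\exp\bigl[-\{(1-b)^2+o(1)\}\cI\bigr].
\]
\end{itemize}
The upper bounds in both parts are attained by $\hM$ with the threshold
\eqref{thr}.
\end{theorem}

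Thus, when $\log n\lesssim L_n=o(n)$, the boundary between possible and impossible
sure screening is
\[
\rho^2\asymp\frac{L_n}n+\Bigl(\frac{\sqrt{L_n}}n\Bigr)^{4d/(4d+1)}.
\]
When $n^{1/(2d+1)}\ll L_n\ll n$, the transition is sharp and occurs at
\[
\rho^2=\frac{2\alpha(1-\alpha)}{f_-^2}\cdot\frac{L_n}n.
\]
In this last regime $L_n\sim\log p$ for all $1\le\delta\le n$. The form $(1-b)^2$
of the exponent is familiar from selection in Gaussian linear models (Genovese et
al., 2012). The lower bound in part (2) uses an effect of one fixed shape, so
ignorance of the shape and smoothness of $q_j$ costs nothing to first order.

\section{Multiscale screening in survival analysis}

Suppose that we observe $\vX_i$, $Y_i^*=\min(Y_i,V_i)$ and $\one(Y_i\le V_i)$,
where $V_i$ is a censoring time with survival function $G(t)=P(V>t)$. We add one
condition.

\begin{itemize}
\item[(C5)] $Y$ and $V$ are nonnegative with continuous distributions, and $V$ is
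independent of $(\vX,Y)$. A time $T\ge Q$ is known for which
$P(Y^*>T)\ge\tau_0>0$.
\end{itemize}

Let $\widehat G$ be the Kaplan--Meier estimator of $G$. We use the score of Ying,
Jung and Wei (1995),
\[
\psi^c_i(t)=1-(1-\alpha)\widehat G(t)-\one(Y_i^*\le t),
\]
and define $U^c_{jN}(t)$ by \eqref{UD} with $\psi_i^c$ in place of $\psi_i$. For
$0<\delta\le1$, let
\[
\hM^c=\Bigl\{j:\ \min_{t\le T}\max_{N\in\mathcal N}
H\bigl(U^c_{jN}(t),K_{jN}\bigr)\ge\nu_n^c\Bigr\},\qquad
\nu_n^c=4\log(3Jp/\delta).
\]
The next result improves the exponent in Theorem~4.1 of He, Wang and Hong (2013)
to the order that is optimal for complete data. Its constants may also depend on
$\tau_0$.

\begin{theorem}\label{cens}
Assume \textup{(C5)}.
\begin{itemize}
\item[(1)] There are constants $c_3$ and $C_3$ such that, if \textup{(C1)--(C4)}
hold and $\nu_n^c\le c_3\cE$, then
$P(M_\alpha\subset\hM^c)\ge1-C_3nS_\alpha\exp(-c_3\cE)$.
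\item[(2)] There is an event $\Omega$ with $P(\Omega)\ge1-C(\delta/p)^{\tau_0^2}$
such that
\[
\E\bigl(|\hM^c\cap M_\alpha^0|\one_\Omega\bigr)\le\delta,\qquad
\E\bigl(|\hM^c|\one_\Omega\bigr)\le\frac{(\Lambda+1)\,n}{\log(n/\delta)}.
\]
\end{itemize}
\end{theorem}

\section{Discussions}

Several quantile levels can be screened at once by dividing $\delta$ among them
and adding the failure probabilities. Like other marginal methods, the procedure
relies on (C2) and can miss a variable that matters only jointly with others.

Two constants are left undetermined. One is the sharp boundary when
$L_n=O(n^{1/(2d+1)})$, where we obtain the order only. The other is the sharp
boundary under censoring, for which we do not claim that the score of Section~4 is
efficient. Finally, the results are theoretical and we report no numerical study.
The threshold \eqref{thr} is valid for every $n$ but rests on conservative
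inequalities, so ranking may be preferable in small samples.

\section{Technical proofs}

We drop the index $j$ when it is fixed. The function $H(u,K)$ is nondecreasing in
$u$ and nonincreasing in $K$, and
\begin{equation}\label{Hprop}
H(u,K)\le u/2,\qquad H(su,K)\ge s^2H(u,K)\qquad(u\ge0,\ 0\le s\le1).
\end{equation}
We often use Hoeffding's (1963) inequality: if the $e_i$ are independent and
centered and each lies in an interval of length one, then
$P(\sum w_ie_i\ge x)\le\exp(-2x^2/\sum w_i^2)$ for $x>0$.

\subsection{Exponential bounds given the bins}

Let $(X_i,Z_i)$ be independent and identically distributed, with $Z_i\in\{0,1\}$,
and let $\psi_i=a-Z_i$ for a constant $a\in[0,1]$. Fix $N$, and define $U$ and $K$
as in Section~2.2. Put $\mu_k=P(X_1\in B_k)$ and
$\bar m_k=\E(\psi_1\mid X_1\in B_k)$, with $\bar m_k=0$ if $\mu_k=0$, and let
\[
\theta=\sum_k(n_k-1)_+\bar m_k^2,\qquad
A=\sum_{k:\,n_k\ge2}\Bigl(1-\frac1{n_k}\Bigr)\sum_{i\in k}\psi_i.
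\]
The statistic $A$ is needed only for censored data. Let $P'$ and $\E'$ denote
probability and expectation given the bins to which the $X_i$ belong.

\begin{lemma}\label{bins}
\begin{itemize}
\item[(1)] If all $\bar m_k=0$, then for $\nu>0$ we have
$P'(H(U,K)\ge\nu)\le e^{-\nu}$ and $P'(|A|>\sqrt{n\nu}/2)\le2e^{-\nu/2}$.
\item[(2)] In general, $P'(U<\theta/2)\le2e^{-H(\theta,K)/16}$ and
$P'(|A|>2\sqrt{n\theta})\le2e^{-2\theta}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $i\in k$ let $e_i=\psi_i-\bar m_k$. Under $P'$ these variables are independent
and centered, and each lies in an interval of length one. With sums over the bins
having $n_k\ge2$,
\begin{equation}\label{decomp}
U=\theta+2\sum_k\Bigl(1-\frac1{n_k}\Bigr)\bar m_k\sum_{i\in k}e_i+\sum_kR_k,
\qquad R_k=W_k-\frac1{n_k}\sum_{i\in k}e_i^2,
\end{equation}
where $W_k=n_k^{-1}(\sum_{i\in k}e_i)^2$. The $R_k$ are independent and centered,
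and $|R_k|\le\max(1,W_k)$. Since $P'(W_k>x)\le2e^{-2x}$, we have
$\E'|R_k|^s\le1+2^{1-s}s!$ for integers $s\ge2$. Therefore, for $|\lambda|\le1$,
\[
\E'e^{\lambda R_k}\le1+\lambda^2\sum_{s\ge2}\Bigl(\frac1{s!}+2^{1-s}\Bigr)
\le e^{2\lambda^2}.
\]
Markov's inequality with $|\lambda|=u/(4K+u)$ gives
\begin{equation}\label{Rtail}
P'\Bigl(\pm\sum_kR_k\ge u\Bigr)\le e^{-H(u,K)},\qquad u>0.
\end{equation}
This proves the first claim of (1).

The squared coefficients of the linear term in \eqref{decomp} sum to at most
$4\theta$. That term is thus below $-\theta/4$ with probability at most
$e^{-\theta/32}$. Combining this with \eqref{Rtail} at $u=\theta/4$ and with
\eqref{Hprop} proves the first claim of (2). Finally,
$|\E'A|\le\sqrt{n\theta}$ by the Cauchy--Schwarz inequality, and
$P'(|A-\E'A|>x)\le2e^{-2x^2/n}$. Both claims about $A$ follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{null}]
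Given the values of $X_j$, the variables $\one(Y_i\le Q)$ are independent
Bernoulli$(\alpha)$. Lemma~\ref{bins}(1) applies to each $U_{jN}(Q)$. By Chernoff's
bound, $P'\{n_k\kl(\widehat\pi_k(Q),\alpha)\ge x\}\le2e^{-x}$. Hence $D_{jN}(Q)$
is stochastically at most $N\log2+\chi^2_{2N}/2$. Lemma~1 of Laurent and Massart
(2000) states that $P(\chi^2_s\ge s+2\sqrt{s\nu}+2\nu)\le e^{-\nu}$. Since
$N\log2+N+\sqrt{2N\nu}+\nu\le(\sqrt\nu+\sqrt{2N})^2$, we obtain
$P\{D_{jN}(Q)\ge(\sqrt\nu+\sqrt{2N})^2\}\le e^{-\nu}$. A union bound over the $2J$
statistics finishes the proof.
\end{proof}

The next lemma removes the conditioning. It allows $N>n$. Rates of the same shape
are known for testing distributions at small error probabilities (Diakonikolas et
al., 2018; Gerber, Han and Polyanskiy, 2023).

\begin{lemma}\label{power}
Suppose that $X_1$ satisfies \textup{(C4)}, $n\ge4$ and
$\sum_k\mu_k\bar m_k^2\ge r^2>0$. There are numbers $\theta_0$ and $K_0$,
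depending only on $n,N,r,\kappa_\pm$, such that
\[
H_0:=H(\theta_0,K_0)\ge c\min(nr^2,\ n^2r^4/N)
\]
and, with probability at least $1-8e^{-H_0/16}$,
\begin{equation}\label{good}
\theta\ge\theta_0,\qquad K\le K_0,\qquad U\ge\theta/2,\qquad
|A|\le2\sqrt{n\theta}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\beta=\min(1,n/N)$. Neither $\theta$ nor $K$ decreases when observations are
added. A Poisson$(n/2)$ variable is at most $n$ with probability at least $1/2$,
and a Poisson$(2n)$ variable is at least $n$ with probability at least $1/2$. At
the cost of a factor 2, we may therefore bound the lower tail of $\theta$ with a
Poisson$(n/2)$ sample size, and the upper tail of $K$ with a Poisson$(2n)$ sample
size. The bin counts are then independent Poisson variables.

In the first case $n_k$ has mean $\lambda_k=n\mu_k/2\ge\kappa_-n/(2N)$. Write it
as a sum of $\lceil\lambda_k\rceil$ independent Poisson variables with mean
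$\lambda_k/\lceil\lambda_k\rceil\le1$. Each is at least 2 with probability at
least $(\lambda_k/\lceil\lambda_k\rceil)^2/(2e)$, and the number for which this
happens is at most $(n_k-1)_+$. So $\theta$ is bounded below by a sum of
independent $[0,1]$-valued variables whose mean is at least
\[
\frac1{4e}\sum_k\bar m_k^2\lambda_k\min(1,\lambda_k)
\ge\frac{\kappa_-}{16e}\,n\beta r^2=:2\theta_0.
\]
Such a sum is below half its mean with probability at most
$\exp(-\text{mean}/8)$. For the original sample this gives
$P(\theta<\theta_0)\le2e^{-\theta_0/4}$.

In the second case $K$ is a sum of independent indicators. Its mean is at most
$\min\{N,\sum_k(2n\mu_k)^2/2\}\le2\kappa_+N\beta^2$, so
$\E e^K\le\exp(4\kappa_+N\beta^2)$. With $K_0=4\kappa_+N\beta^2+\theta_0$, we get
$P(K>K_0)\le2e^{-\theta_0}$ for the original sample.

Lemma~\ref{bins}(2) and $H_0\le\theta_0/2$ now give the probability of
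\eqref{good}. Lastly, $H_0\ge c\min\{\theta_0,\theta_0^2/(N\beta^2)\}$, which
yields the stated bound because $r\le1$.
\end{proof}

\subsection{Properties of the binned signal}

Fix $j\in M_\alpha$ and write $X=X_j$ and $q=q_j$. Let $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ refer to $L_2$ of the law of $X$. By (C4), this norm is
equivalent to the Lebesgue $L_2$ norm. Let $\Pi_N$ be the orthogonal projection on
the functions constant on each of the $N$ bins. The next lemma expresses a known
fact: step functions suffice for testing at any smoothness (Ingster, 1987;
Arias-Castro, Pelletier and Saligrama, 2018).

\begin{lemma}\label{approx}
Let $g\in\mathbb F$ with $\|g\|\le\xi$, and let $N_0\le N$ be powers of two. Then
\[
\|g-\Pi_Ng\|\le C\bigl(N_0^{-d}+\|g\|N_0/N\bigr),\qquad
\|g\|_\infty\le C\|g\|^{2d/(2d+1)}.
\]
\end{lemma}

\begin{proof}
On each bin $B$ of length $1/N_0$, let $g_0$ be the Taylor polynomial of $g$ of
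degree $l$ at the midpoint. Then $\|g-g_0\|_\infty\le c_0N_0^{-d}$. By scaling and
the equivalence of norms on polynomials of degree at most $l$,
\[
\int_B(g_0')^2\le CN_0^2\int_Bg_0^2,\qquad \sup_Bg_0^2\le CN_0\int_Bg_0^2.
\]
Let $\bar g_0$ be the step function of Lebesgue averages of $g_0$ on the $N$ finer
bins. Poincar\'e's inequality on each of these bins gives
$\|g_0-\bar g_0\|\le C(N_0/N)\|g_0\|$. The first claim follows from
$\|g-\Pi_Ng\|\le\|g-\bar g_0\|$.

Also $(\int_Bg_0^2)^{1/2}\le C\|g\|+c_0N_0^{-d-1/2}$, so
$\|g\|_\infty\le C(N_0^{1/2}\|g\|+N_0^{-d})$ for every $N_0$. For $g\ne0$, the
second claim follows on taking the least power of two
$N_0\ge\max(1,\|g\|^{-2/(2d+1)})$.
\end{proof}

Let $m_t(x)=\alpha-F_j(t\mid x)=\E\{\psi_1(t)\mid X_{1j}=x\}$. This function need
not be smooth. The following lemma, which is the main step, shows that for every
$t$ it has a large inner product with a step function.

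\begin{lemma}\label{signal}
There are constants $\rho_0\in(0,1]$ and $C$, and for each $\eps\in(0,1/2]$ a
constant $C_\eps\ge1$, with the following property. If $\rho\le\rho_0$,
$N\ge C_\eps\rho^{-1/d}$ is a power of two and $t\in\mathbb R$, then some function
$h$, constant on each of the $N$ bins, satisfies
\[
\|h\|\le\rho,\quad \|h\|_\infty\le C\rho^{2d/(2d+1)},\quad
\langle m_t,h\rangle\ge(1-\eps)f_-\rho^2,\quad
\rho\|m_t\|\le C\langle m_t,h\rangle.
\]
\end{lemma}

\begin{proof}
Let $g=(q-t)/\max(1,2\|q-t\|_\infty/\xi)$. Then $g\in\mathbb F$ and
$\|g\|_\infty\le\xi/2$. We first show that
\begin{equation}\label{key}
\langle m_t,g\rangle\ge\frac{f_-}2\bigl(\rho^2+\|g\|^2\bigr),\qquad
\|m_t\|\le C\|g\|.
\end{equation}
By (C3), $F_j(q(x)\mid x)=\alpha$, the function $m_t$ has the sign of $q-t$, and
$|m_t|\ge f_-\min(|q-t|,\xi)$.

Suppose that $\|q-t\|_\infty>\xi/2$. Then $\|g\|_\infty=\xi/2$, and
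Lemma~\ref{approx} gives $\|g\|\ge\rho_0$ for a constant $\rho_0\in(0,1]$. This
defines $\rho_0$. Since $|g|\le\min(|q-t|,\xi)$, we have $m_tg\ge f_-g^2$. Now
\eqref{key} follows from $\rho\le\rho_0\le\|g\|$ and $|m_t|\le1$.

Suppose instead that $\|q-t\|_\infty\le\xi/2$. Then $g=q-t$ and
$|m_t|\le f_+|g|$. The marginal quantile satisfies $\min q\le Q\le\max q$, so both
$t$ and $Q$ lie in $[q(x)-\xi,q(x)+\xi]$ for every $x$. On this interval,
\[
\Phi_x(u)=\int_{q(x)}^u\{F_j(y\mid x)-\alpha\}\,dy
\]
is strongly convex with modulus $f_-$, and it vanishes together with its
derivative at $q(x)$. Expanding around $t$ and around $q(x)$, respectively, gives
\[
m_t(x)g(x)\ge\Phi_x(t)+\frac{f_-}2g(x)^2,\qquad
\Phi_x(Q)\ge\frac{f_-}2\{q(x)-Q\}^2.
\]
Moreover, $\E\Phi_X(t)-\E\Phi_X(Q)=\int_Q^t\{P(Y\le y)-\alpha\}\,dy\ge0$. Taking
expectations and using (C2) proves \eqref{key}.

The two parts of \eqref{key} imply $\|g\|\ge c\rho$. For $\eta\in(0,1)$, let $N_0$
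be the least power of two not below $(\eta\rho)^{-1/d}$. If $N\ge N_0/\eta$, then
Lemma~\ref{approx} gives $\|g-\Pi_Ng\|\le C\eta\|g\|$, and so
$|\langle m_t,g-\Pi_Ng\rangle|\le C\eta\|g\|^2$. Take $\eta$ to be a small
multiple of $\eps$, and let $C_\eps=2\eta^{-1-1/d}$. Then
\[
\langle m_t,\Pi_Ng\rangle\ge(1-\eps)\frac{f_-}2\bigl(\rho^2+\|g\|^2\bigr)
\ge\max\Bigl\{(1-\eps)f_-\rho\|g\|,\ \frac{f_-}4\|g\|^2\Bigr\}.
\]
Put $h=\rho\,\Pi_Ng/\|g\|$. Then $\|h\|\le\rho$, and the last display and
\eqref{key} give the two claims on $\langle m_t,h\rangle$. By Lemma~\ref{approx},
$\|h\|_\infty\le C\rho\|g\|^{-1/(2d+1)}\le C\rho^{2d/(2d+1)}$.
\end{proof}

We also need to reduce the minimum over $t$ to a finite one.

\begin{lemma}\label{grid}
Let $Y_1,\ldots,Y_n$ be any independent and identically distributed real
variables, and let $T\in(-\infty,\infty]$. There is a nonrandom map $t\mapsto t'$
of $\{t\in\mathbb R:t\le T\}$ into itself, taking at most $n$ values, such that
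$|P(Y_1\le t)-P(Y_1\le t')|\le1/n$ and, for $x>0$,
\[
P\Bigl(\sup_{t\le T}\#\{i:\one(Y_i\le t)\ne\one(Y_i\le t')\}>x\Bigr)\le6ne^{-x}.
\]
\end{lemma}

\begin{proof}
For $1\le s<n$ let $t_s$ be the $(s/n)$th quantile, and put $t_0=-\infty$ and
$t_n=\infty$. Map $[t_s,t_{s+1})$ to $t_s$ for $s\ge1$, and map $(-\infty,t_1)$ to
one point below $\min(t_1,T)$. For each $t$, the two indicators can differ only
when $Y_i$ lies in one particular interval $(t_s,t_{s+1})$. Each such interval has
probability at most $1/n$, so the number $W$ of observations in it has
$\E e^W\le e^{e-1}<6$. Apply Markov's inequality and a union bound.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

It suffices to bound $P(\widehat\omega_j<\nu_n)$ for one $j\in M_\alpha$.

\emph{Part} (1). Replacing $\rho$ by $\min(\rho,\rho_0)$ changes $\cE$ by a
bounded factor, so assume $\rho\le\rho_0$. We may also assume that $\cE$ exceeds
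any given constant, since otherwise the claim is trivial for large $C_1$. Let $N$
be the least power of two not below $C_{1/2}\rho^{-1/d}$. Since $\cE\le n$ and
$\rho^{-1/d}\le n^2/\cE$, we then have $n\ge4$ and $N\in\mathcal N$.

For every $t$, Lemma~\ref{signal} gives
$\rho\|\Pi_Nm_t\|\ge\langle m_t,h\rangle\ge f_-\rho^2/2$. Hence
Lemma~\ref{power} applies to the $\psi_i(t)$ with $r=f_-\rho/2$, and
$\theta_0/2\ge H_0\ge c\cE$. Apply it at each of the at most $n$ points $t'$ of
Lemma~\ref{grid}, and use that lemma with $T=\infty$ and $x=\theta_0/8$. Changing
one indicator changes $U_{jN}$ by at most 2. Thus, outside an event of probability
$8ne^{-H_0/16}+6ne^{-\theta_0/8}$, we have $K_{jN}\le K_0$ and
\[
U_{jN}(t)\ge U_{jN}(t')-\theta_0/4\ge\theta_0/4\qquad\text{for all }t.
\]
In that case $\widehat\omega_j\ge H_0/16\ge c\cE$ by \eqref{Hprop}.

\emph{Part} (2). We may assume $b>0$, because the case $b=0$ follows on letting
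$b\downarrow0$. Fix $\eps\in(0,1/2]$, and let $N$ be the least power of two not
below $C_\eps\rho^{-1/d}$. The assumption $n\rho^{2+1/d}\to\infty$ gives
$N=o(\cI)$, and also $n\rho^2\ge n^{1/(2d+1)}$ for large $n$. So
$N\in\mathcal N$ eventually, and $\log n=o(\cI)$. If $\widehat\omega_j<\nu_n$,
then for some $t$
\begin{equation}\label{miss}
D_{jN}(t)<(\sqrt{\nu_n}+\sqrt{2N})^2\le\{b^2+o(1)\}\cI.
\end{equation}

For each grid point $t'$, take $h$ from Lemma~\ref{signal} at $t'$, and put
\[
u=\frac{bf_-}{\sigma^2}\,h,\qquad
\ell_{t'}(t)=\sum_{i=1}^n\log\{1+u(X_{ij})\psi_i(t)\}.
\]
We have $\|u\|_\infty=o(1)$ uniformly. The factor $1+u\psi_i(t)$ is the likelihood
ratio of Bernoulli$(\alpha-\sigma^2u)$ to Bernoulli$(\alpha)$ at
$\one(Y_i\le t)$, and $D_{jN}(t)$ is the log likelihood ratio maximized over
success probabilities constant on bins. Therefore $D_{jN}(t)\ge\ell_{t'}(t)$.
Changing one indicator changes $\ell_{t'}$ by $o(1)$. By Lemma~\ref{grid} with
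$x=\cI$, outside an event of probability $6ne^{-\cI}$, inequality \eqref{miss}
implies
\begin{equation}\label{miss2}
\ell_{t'}(t')\le\{b^2+o(1)\}\cI
\end{equation}
for some grid point $t'$.

Fix $t'$, and write $m=m_{t'}$, $\psi=\psi_1(t')$ and $z=u(X_{1j})\psi$. Since
$\psi^2=\sigma^2+(2\alpha-1)\psi$, Lemma~\ref{signal} gives
\[
\E\{h(X_{1j})^2\psi^2\}\le\sigma^2\rho^2+\|h\|_\infty\,\rho\|m\|
\le\sigma^2\rho^2+o(1)\langle m,h\rangle.
\]
Let $\lambda=(1-b)/b$, so that $\lambda b=\lambda(1+\lambda)b^2=1-b$. By Taylor's
formula, $(1+z)^{-\lambda}\le1-\lambda z+\{1+o(1)\}\lambda(1+\lambda)z^2/2$.
Hence
\begin{align*}
\E(1+z)^{-\lambda}
&\le1-(1-b)\Bigl[\{1-o(1)\}\frac{f_-}{\sigma^2}\langle m,h\rangle
-\{1+o(1)\}\frac{f_-^2\rho^2}{2\sigma^2}\Bigr]\\
&\le1-(1-b)\{1-2\eps-o(1)\}\cI/n.
\end{align*}
By Markov's inequality, \eqref{miss2} has probability at most
\[
\exp\bigl[\{b(1-b)-(1-b)(1-2\eps)+o(1)\}\cI\bigr]
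\le\exp\bigl[-\{(1-b)^2-2\eps-o(1)\}\cI\bigr].
\]
Sum over the at most $n=e^{o(\cI)}$ grid points, and let $\eps\downarrow0$. \qed

\subsection{Proof of Theorem~\ref{size}}

The first claim follows from Lemma~\ref{null}. For the second, let
$Z=\one(Y\le Q)$, $h_j(X_j)=\E(\alpha-Z\mid X_j)$ and $s_j=\E h_j(X_j)^2$. Each
$h_j(X_j)$ is centered. As in the eigenvalue argument of Fan, Feng and Song (2011),
\[
\sum_js_j=\E\Bigl\{(\alpha-Z)\sum_jh_j(X_j)\Bigr\}
\le\sigma\Bigl(\Lambda\sum_js_j\Bigr)^{1/2},
\]
so $\sum_js_j\le\sigma^2\Lambda$.

The event $\cA_j=\{\omega_j(Q)\ge\nu_n\}$ contains $\{j\in\hM\}$ and depends only
on the pairs $(X_{ij},Z_i)$. Let $P_j$ be the law of these pairs, and let $P_j^0$
be their law when $X_j$ and $Z$ are made independent with the same marginals. The
proof of Lemma~\ref{null} gives $P_j^0(\cA_j)\le\delta/p$. For one pair the
chi-square divergence is $s_j/\sigma^2$, so the Kullback--Leibler divergence
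satisfies $\mathrm{KL}(P_j,P_j^0)\le ns_j/\sigma^2$. Apply the inequality
$\int\phi\,dP_j\le\mathrm{KL}(P_j,P_j^0)+\log\int e^\phi dP_j^0$ to
$\phi=y\one_{\cA_j}$, $y>0$. This gives
\[
yP(\cA_j)\le ns_j/\sigma^2+e^y\delta/p.
\]
Sum over $j$ and take $y=\log(n/\delta)$. \qed

\subsection{Proof of Theorem~\ref{minimax}}

The rule $\hM$ with threshold $L_n+\log(2J)$ is allowed by Theorem~\ref{size}. The
upper bounds follow from Theorem~\ref{main}, because $S_\alpha\le n$ and
$\log(2J)\le C\log n$, and because $\log n=o(\cI)$ in part (2).

\emph{A family of distributions.} By \eqref{nondeg} we can fix $f\in(f_-,f_+)$
with $f\xi<\min(\alpha,1-\alpha)$. Fix also $\eta\in(0,\xi)$. Under $P_0$, let
$X_1,\ldots,X_p,Y$ be independent, with the $X_j$ uniform on $[0,1]$ and $Y$
uniform on $[-\alpha/f,(1-\alpha)/f]$. Define
\[
\chi(y)=\frac{f\,\one(y>\eta)}{1-\alpha-f\eta}
-\frac{f\,\one(y<-\eta)}{\alpha-f\eta},\qquad
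\iota=\E_0\chi(Y)^2=\frac{f^2}{1-\alpha-f\eta}+\frac{f^2}{\alpha-f\eta}.
\]
Then $\E_0\chi(Y)=0$. For a nonzero continuous $q$ with $\int_0^1q=0$ and
$\|q\|_\infty$ small, let $P_{j,q}$ have density $1+q(X_j)\chi(Y)$ with respect to
$P_0$. The laws of $\vX$ and of $Y$ are unchanged, so $Q=0$. Also
\[
P_{j,q}(Y\le y\mid\vX)=\alpha+f\{y-q(X_j)\},\qquad|y|\le\eta.
\]
Hence $M_\alpha=\{j\}$ and $q_j=q$. The conditional density is
$f\{1+q(x)\chi(y)\}$ on the support of $Y$, so (C3) holds when $\|q\|_\infty$ is
small. Thus $P_{j,q}\in\mathcal P$ if, in addition, $q\in\mathbb F$ and
$\int q^2=\rho^2$. From now on the same symbols denote the laws of the whole
sample.

We have $P_0\in\mathcal P$, and all $p$ variables are null under $P_0$. For any
allowed rule $\widetilde M$ there is therefore a $j$ such that
$\cA=\{j\in\widetilde M\}$ satisfies
\[
P_0(\cA)\le e^{-L_n}\le1/2.
\]
Fix this $j$, and fix an infinitely differentiable $\varphi$ supported in $(0,1)$
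with $\int\varphi=0$ and $\int\varphi^2=1$. Put $v=\iota\rho^2$.

\emph{Part} (1). We use the random-sign prior of Ingster (1987). For
$\zeta\in\{-1,1\}^N$ let
$q_\zeta(x)=\rho\sum_{k=1}^N\zeta_k\varphi(Nx-k+1)$. The H\"older constant of this
function is at most $C\rho N^d$. So, with $N=\lfloor c\rho^{-1/d}\rfloor$ and
$\rho\le\rho_1$ small enough, we have $N\ge1$, $v\le1$ and
$P_{j,q_\zeta}\in\mathcal P$ for all $\zeta$. Let $\bar P$ be the average of these
laws and $\cL=d\bar P/dP_0$. It suffices to bound $\bar P(\cA^c)$ from below.

For independent uniform sign vectors $\zeta$ and $\zeta'$,
\[
\E_0\cL^2=\E\Bigl(1+\frac vN\sum_k\zeta_k\zeta_k'\Bigr)^n
\le\cosh^N\Bigl(\frac{nv}N\Bigr)
\le\exp\Bigl\{\min\Bigl(nv,\frac{n^2v^2}{2N}\Bigr)\Bigr\}\le e^{C\cE}.
\]
The Cauchy--Schwarz inequality gives $\bar P(\cA)\le e^{(C\cE-L_n)/2}$, which is
the second lower bound.

For the first, write $\cL=\prod_k\cL_k$, where
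\[
\cL_k=\frac12\Bigl\{\prod_{i\in k}(1+z_i)+\prod_{i\in k}(1-z_i)\Bigr\},\qquad
z_i=\rho\,\varphi(NX_{ij}-k+1)\chi(Y_i).
\]
Here $|z_i|\le C\rho\le1/2$ if $\rho_1$ is small. By the inequality of arithmetic
and geometric means,
$\cL_k\ge\prod_{i\in k}(1-z_i^2)^{1/2}\ge e^{-C\rho^2n_k}$. Thus
$\mathrm{KL}(P_0,\bar P)\le Cn\rho^2$.

When $n\rho^2\le N$ this can be improved. Given the bins, under $P_0$, the
variable $\cL_k$ has mean 1 and variance
\[
\tfrac12\{(1+v)^{n_k}+(1-v)^{n_k}\}-1\le n_k(n_k-1)v^2e^{vn_k}.
\]
Use $-\log x\le1-x+(x-1)^2/x$ and the lower bound on $\cL_k$. With
$s=e^{C\rho^2}$, we get
\[
-\E_0\log\cL_k\le v^2\,\E_0\{n_k(n_k-1)s^{n_k}\}
=v^2s^2\frac{n(n-1)}{N^2}\Bigl(1+\frac{s-1}N\Bigr)^{n-2}
\le\frac{Cn^2\rho^4}{N^2}.
\]
In all cases, therefore,
$\mathrm{KL}(P_0,\bar P)\le C\min(n\rho^2,n^2\rho^4/N)\le C\cE$. By the data
processing inequality,
$\mathrm{KL}(P_0,\bar P)\ge-P_0(\cA^c)\log\bar P(\cA^c)-\log2$. Since
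$P_0(\cA^c)\ge1/2$, this yields $\bar P(\cA^c)\ge\frac14e^{-2C\cE}$.

\emph{Part} (2). For $s\in[0,1]$ let $P_s=P_{j,s\rho\varphi}$. For large $n$ we
have $P_1\in\mathcal P$. Write $nv/2=w\cI$. The number $w=\iota\sigma^2/f_-^2>1$
can be made arbitrarily close to 1 by the choice of $f$ and $\eta$. Under $P_s$,
the variable $\log(dP_s/dP_{s'})$ is a sum of $n$ independent terms of size
$O(\rho)$. By Taylor's formula each has mean $(s-s')^2v/2+O(\rho^3)$. As
$\cI\to\infty$, Chebyshev's inequality shows that
\begin{equation}\label{lln}
\cI^{-1}\log(dP_s/dP_{s'})\to w(s-s')^2\qquad\text{in $P_s$-probability.}
\end{equation}
If $\eps>0$ and $ws^2+\eps<b^2$, then \eqref{lln} with $s'=0$ gives
\[
P_s(\cA)\le o(1)+\exp\{(ws^2+\eps)\cI-L_n\}\to0.
\]
When $b>1$, choose $w<b^2$ and $s=1$ to conclude that $\cR\to1$. When $0<b<1$,
take $0<s<b/\sqrt w$, so that $P_s(\cA^c)\to1$. When $b=0$, take $s=0$, so that
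$P_s(\cA^c)\ge1/2$. In these two cases \eqref{lln} with $s'=1$ gives
\[
P_1(\cA^c)\ge\{\tfrac12-o(1)\}\exp[-\{w(1-s)^2+\eps\}\cI].
\]
None of the $o(1)$ terms depends on the rule. Let $\eps\downarrow0$,
$w\downarrow1$ and $s\to b$. \qed

\subsection{Proof of Theorem~\ref{cens}}

We use Theorem~1 of Bitouz\'e, Laurent and Massart (1999), with the roles of
lifetime and censoring time exchanged. It states that, for an absolute constant
$C_0$ and all $\lambda>0$,
\[
P\Bigl(\sqrt n\,\sup_tP(Y>t)\,|\widehat G(t)-G(t)|>\lambda\Bigr)
\le2.5\,e^{-2\lambda^2+C_0\lambda}.
\]
Under (C5), both $P(Y>t)$ and $G(t)$ are at least $\tau_0$ for $t\le T$. Hence
\begin{equation}\label{km}
P\Bigl(n\sup_{t\le T}|\widehat G(t)-G(t)|^2>y\Bigr)\le Ce^{-\tau_0^2y},\qquad y>0.
\end{equation}
Let $a(t)=1-(1-\alpha)G(t)$ and $\widehat a(t)=1-(1-\alpha)\widehat G(t)$. The
ideal scores $a(t)-\one(Y_i^*\le t)$ have the form used in Section~6.1, and their
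conditional mean given $X_j$ is $G(t)m_t(X_j)$. Adding a number $\Delta$ to all
the scores turns $U$ into
\begin{equation}\label{shift}
U+2\Delta A+\Delta^2\sum_k(n_k-1)_+.
\end{equation}

\emph{Part} (1). Make the same reductions and the same choice of $N$ as for
Theorem~\ref{main}(1). Apply Lemma~\ref{power}, with $r=\tau_0f_-\rho/2$, to the
ideal scores at each grid point $t'$ given by Lemma~\ref{grid} for the $Y_i^*$.
Again $\theta_0/2\ge H_0\ge c\cE$.

For $s<s'\le T$ we have $P(s<Y^*\le s')\ge\tau_0\{G(s)-G(s')\}$, so
$|G(t)-G(t')|\le1/(n\tau_0)$. We may assume that $\theta_0$ exceeds a given
constant. Then \eqref{km} shows that $\Delta=\widehat a(t)-a(t')$ satisfies
$\sqrt n|\Delta|\le\sqrt{\theta_0}/32$ for all $t\le T$, except with probability
$Ce^{-c\theta_0}$. When this bound and \eqref{good} hold, the quantity
\eqref{shift} at $t'$ is at least
$\theta/2-\sqrt{\theta\theta_0}/8\ge3\theta_0/8$.

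Except with probability $6ne^{-\theta_0/8}$, passing from $t'$ to $t$ changes at
most $\theta_0/8$ indicators. Each change alters the statistic by at most 2,
because $\widehat a(t)\in[0,1]$. So, with probability at least $1-Cne^{-c\cE}$, we
have $K_{jN}\le K_0$ and $U^c_{jN}(t)\ge\theta_0/8$ for all $t\le T$. The utility
is then at least $H_0/64\ge c\cE$. A union bound over $M_\alpha$ proves (1).

\emph{Part} (2). Write $\nu=\nu_n^c$ and
$\Omega=\{n|\widehat G(Q)-G(Q)|^2\le\nu/4\}$. The bound on $P(\Omega)$ follows
from \eqref{km}. Compute $U$ and $A$ from the ideal scores at $t=Q$. Let $\cA_j$
be the event that $H(U,K)\ge\nu/4$ or $|A|>\sqrt{n\nu}/2$ for some
$N\in\mathcal N$.

On $\Omega\setminus\cA_j$, formula \eqref{shift} gives $|U^c_{jN}(Q)-U|\le\nu$ for
every $N$. If $H(U^c_{jN}(Q),K)\ge\nu$, then \eqref{Hprop} would give in turn
$U^c_{jN}(Q)\ge2\nu$, $U\ge U^c_{jN}(Q)/2$ and $H(U,K)\ge\nu/4$, a contradiction.
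Thus $\{j\in\hM^c\}\cap\Omega\subset\cA_j$.

The variable $Z=\one(Y^*\le Q)$ has mean $a(Q)\in(0,1)$, and $\cA_j$ depends only
on the pairs $(X_{ij},Z_i)$. When $Z$ is independent of $X_j$, as it is for
$j\in M_\alpha^0$, Lemma~\ref{bins}(1) gives
$P(\cA_j)\le3Je^{-\nu/4}=\delta/p$. This proves the first bound. The second
follows from the argument of Section~6.4, applied to this $Z$ with $a(Q)$ in place
of $\alpha$. \qed

\end{document}
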